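\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Roman{ass}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\dom}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Domain truncation for complex potentials]{A necessary and sufficient condition for the convergence of domain truncations of Schr\"odinger operators with complex potentials}
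\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when domain truncation approximates a Schr\"odinger operator $T=-\Delta+Q$ with complex potential on an open set $\Omega\subset\R^d$. The potential is locally integrable and accretive up to a rotation that may depend on the point; no growth or smoothness of $Q$ is assumed. We prove that the truncations converge in generalized norm resolvent sense if and only if $T$ has compact resolvent, and that this is equivalent to a capacitary condition on $Q$. If the condition fails and $\sigma(T)$ is countable, some truncation produces spectral pollution. We also obtain two-sided bounds for the resolvent error and a quadratic rate for the eigenvalues. The main tool is domain monotonicity, up to a constant, of the singular values of the Dirichlet resolvent.
\end{abstract}

\maketitle

\section{Introduction}

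The eigenvalues of $T=-\Delta+Q$ on an unbounded set $\Omega$ are usually computed from operators $T_n$ on bounded sets $\Omega_n$ exhausting $\Omega$. The procedure is reliable if it is \emph{spectrally exact}, which means two things:
\begin{enumerate}[\upshape i)]
\item \emph{spectral inclusion}: each eigenvalue of $T$ is a limit of eigenvalues of $T_n$;
\item \emph{no spectral pollution}: eigenvalues of $T_n$ accumulate only in $\sigma(T)$.
\end{enumerate}
For real $Q$ bounded from below, compactness of the resolvent of $T$ is enough for Dirichlet truncations, by the min-max principle. For complex $Q$ this principle is not available, and the known results require considerably more.

B\"ogli, Siegl and Tretter \cite{BST} proved generalized norm resolvent convergence, and hence spectral exactness, if $|Q(x)|\to\infty$ and, up to singular perturbations, either $Q$ is sectorial with semi-angle $<\pi/2$, or $Q=Q_0-U$ with
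\begin{equation}\label{BST}
\begin{gathered}
\re Q_0\ge0,\quad U\ge0,\quad U\re Q_0=0,\\
|\nabla Q_0|^2\le a_\nabla+b_\nabla|Q_0|^2,\quad U^2\le a_U+b_U|\im Q_0|^2,
\end{gathered}
\end{equation}
and $b_U<1$. For $\re Q\ge0$ and Dirichlet conditions, Semor\'adov\'a and Siegl \cite{SS} relaxed the gradient bound to $|\nabla Q|\le\eps|Q|^{3/2}+M$ with $\eps<2-\sqrt2$ and bounded the error in terms of $1/|Q|$. They also treated unbounded $\Omega_n$, which we do not consider. Both papers rely on the graph norm of $T_n$ controlling $Q$ or $|Q|^{1/2}$; see \cite{AH,KRRS,GS} for estimates of this kind. Without such control, pollution can be confined to the essential numerical range \cite{BMT}, but this set is a half-plane already for $Q(x)=\I x$. The recent result \cite{CM} concerns the complementary question of inclusion of the essential spectrum.

The aim of this paper is to replace these sufficient conditions by a necessary and sufficient one. Our standing hypothesis is that $Q$ is locally integrable and
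\begin{equation}\label{intro}
\re Q+\Phi\im Q\ge c|\nabla\Phi|^2-C\quad\text{for some bounded real $\Phi$ and some $c>1/4$}.
\end{equation}
It holds for \emph{every} $Q$ with $\re Q\ge0$, and also under \eqref{BST} for \emph{every} $b_U$. We prove that the following are equivalent (Theorems \ref{thm.main} and \ref{thm.exact}):
\begin{enumerate}[\upshape (1)]
\item $T$ has compact resolvent;
\item one, or equivalently every, sequence of truncations converges in generalized norm resolvent sense;
\item $\sigma(T)$ is at most countable and no sequence of Dirichlet truncations pollutes;
\item the capacitary radius of $Q$ in $\{x\in\Omega:|x|>r\}$ tends to $0$ as $r\to\infty$.
\end{enumerate}
The square of this radius bounds the Dirichlet truncation error from above and from below. Singular perturbations and Dirichlet--Robin conditions are admitted, so that \cite[Thm.~4.1]{BST} is a special case. Two examples outside the scope of \cite{BST,SS} are
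\[
Q(x)=\I x_1x_2\ \text{ in }\R^2,\qquad Q(x)=\I|x|^a\operatorname{sgn}\sin|x|^b\ \text{ in }\R\quad(a>0,\ b>1).
\]
In the first, truncation to balls of radius $s$ converges at the exact rate $s^{-2/3}$. In the second, it converges if and only if $a>b-1$. Some hypothesis like \eqref{intro} is indispensable: (1) does not exclude pollution once $\re Q$ is allowed to be unbounded from below, however slowly and however large $|\im Q|$ is (Proposition~\ref{prop.counter}).

The proofs never estimate $Qu$. Instead, we compare solutions $u$, $v$ on two different sets by Green's formula with the weight $|u|^2/(|u|^2+K^2|v|^2)$, so that the potential cancels. For $\re Q\ge0$ this shows that shrinking the domain increases no singular value of $(T+\mu)^{-1}$, $\mu>0$, by more than a factor $9$.

Condition (4) is modelled on the criteria of Molchanov \cite{Mol} and Maz'ya and Shubin \cite{MS1,MS2} for $Q\ge0$. Measuring signed potentials in negative Sobolev norms is familiar from \cite{MV}. For $d=1$, (4) reduces to a condition of Ismagilov type \cite{Ism} on a primitive of $Q$. Tumanov \cite{T2} proved that this condition is necessary for all complex potentials and sufficient for a class of strictly sectorial ones, and Wei \cite{Wei} proved a related one-dimensional resolvent bound for imaginary potentials. I am not aware of an earlier criterion for non-sectorial potentials in dimension $d\ge2$.

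Section \ref{sec.T} introduces $T$ and contains the two resolvent estimates on which the rest depends. Section \ref{sec.Tn} introduces $T_n$. The main theorem is proved in Section \ref{sec.conv} and applied to spectra in Section \ref{sec.spec}. Section \ref{sec.ex} contains examples and the counterexample.

We write $B_r=\{|x|<r\}$ and $E_r=\Omega\setminus\ov{B_r}$, and $\one_G$ is the indicator function of $G$. Functions are extended by zero. The $L^2$ norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and the dot product of complex vectors is bilinear. For a bounded operator $K$, $\spr K$ is the spectral radius and $\nu_k(K)=\sup_{\dim X=k}\inf_{0\ne f\in X}\|Kf\|/\|f\|$ is the $k$-th singular value. Positive constants $c,C$ may change from line to line.

\section{Schr\"odinger operators with rough complex potentials}\label{sec.T}

\begin{ass}\label{ass.Q}
The set $\Omega\subset\R^d$ is open, $Q\in L^1(\Omega\cap B_r)$ for all $r$, and the following hold.
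\begin{enumerate}[label=(I.\roman*)]
\item \emph{accretivity up to rotation}: there are a bounded real function $\Phi$, belonging to $W^{1,\infty}(\Omega\cap B_r)$ for all $r$, and $\beta\in(0,1)$, $\gamma\ge0$ such that
\[
m:=\re Q+\Phi\im Q-\frac1{4\beta}|\nabla\Phi|^2+\gamma\ge0;
\]
\item \emph{singular part}: for some $r_0\ge0$, $\Phi$ equals a constant $\Phi_0$ on $\Omega\cap B_{r_0}$, and $w$ is a sesquilinear form on $H^1(\Omega\cap B_{r_0})$ with
\[
|1+\I\Phi_0|\,|w(u,u)|\le\beta'\|\nabla u\|^2+\gamma'\|u\|^2,\qquad \beta',\gamma'\ge0,\quad\beta+\beta'<1.
\]
\end{enumerate}
\end{ass}

The choice $r_0=0$, $w=0$ is allowed. The multiplier $\Phi$ goes back to Almog and Helffer \cite{AH}; see also \cite{KRRS,GS}. The difference here is that $m$ need not dominate $|Q|$ and may vanish identically.

\begin{rem}\label{rem.BST}
i) Constant $\Phi=\tan\alpha$ covers all $Q$ for which $\re(e^{-\I\alpha}Q)$ is bounded from below, $|\alpha|<\pi/2$. In particular, \cite[Assumption~I]{BST} implies Assumption \ref{ass.Q} with $m(x)\to\infty$, up to a bounded operator which is dealt with in Remark \ref{rem.bdd}.

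ii) The same is true of \cite[Assumption~II]{BST}, with arbitrary $b_U$. There $Q_0-U$ is locally bounded and satisfies \eqref{BST}, and $|Q_0(x)|\to\infty$. Take
\[
\Phi=(1+\sqrt{b_U})\,\xi\,\im Q_0\,(1+|Q_0|^2)^{-1/2},
\]
where $\xi$ is smooth, $0$ on $B_{r_0}$ and $1$ near infinity. Then $\nabla\Phi$ is bounded and $\re Q_0-U+\Phi\im Q_0\ge|Q_0|-C$, so any $\beta$ is admissible. The singular potential $W$ of \cite{BST} is bounded outside a ball and $\Delta$-bounded with bound $<1$ in a larger ball $B_{r_0}$. By the Heinz inequality and a cut-off, its part in the smaller ball defines a form $w$ as in (I.ii). The rest is added to $Q$.
\end{rem}

\subsection{The Dirichlet realization}
Let $G\subset\Omega$ be open and $V=H^1_0(G)$. For $u\in V$ and $f\in L^2(G)$ we say that $u\in\dom(T_G)$ and $T_Gu=f$ if
\begin{equation}\label{def}
\langle\nabla u,\nabla v\rangle+w(u,v)+\int_GQu\ov v=\langle f,v\rangle\quad\text{for all }v\in V\text{ with }Qu\ov v\in L^1(G).
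\end{equation}
We put $T:=T_\Omega$. If $Q$ is bounded on bounded sets and $w=0$, then \eqref{def} just says that $-\Delta u+Qu=f$ in distributions. For $\re Q\ge0$, a Dirichlet realization under minimal regularity was first constructed in \cite{BK}.

\begin{prop}\label{prop.T}
Let Assumption \ref{ass.Q} be satisfied. There are $\mu_0,A>0$, independent of $G$, such that the following holds for all $\mu\ge\mu_0$. The operator $T_G$ is linear, closed and densely defined, $-\mu\in\varrho(T_G)$, and
\begin{equation}\label{energy}
\|\nabla u\|^2+\int_G(m+\mu-\mu_0+1)|u|^2\le A\int_G|(T_G+\mu)u|\,|u|,\qquad u\in\dom(T_G).
\end{equation}
The adjoint $T_G^*$ is the operator defined by $\ov Q$ and $w^*$, and it also satisfies \eqref{energy}.
\end{prop}

\begin{proof}
We use that $V$ is an ideal: if $v\in V$, $z\in H^1(G)$ and $|z|\le C|v|$, then $z\in V$. Let $\theta(t)=\min\{1,(2-t)_+\}$. For $0\le h\in H^1(G)$ put $\theta_M=\theta(h/M)\,\theta(|x|/M)$. Then $\theta_M\nearrow1$ as $M\to\infty$, and $Q\theta_Mh^2\in L^1(G)$. If $v\in V$ and $|v|\le Ch$, then $|v\nabla\theta_M|\le2C|\nabla h|\one_{\{h>M\}}+|v|/M$. Hence
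\begin{equation}\label{cut}
\theta_Mv\in V,\qquad\theta_Mv\to v\ \text{ in }H^1(G).
\end{equation}
Taking $h=|v|$ and using dominated convergence, we see that it suffices to check \eqref{def} for bounded $v$ with bounded support. Taking $h=|u_1|+|u_2|+|v|$ shows that $T_G$ is linear.

Let $\eta$ be real, smooth, bounded together with its first and second derivatives, and constant on $B_{r_0}$. Testing \eqref{def} with $\eta v$ and integrating by parts once, we find for $u\in\dom(T_G)$ that $\eta u\in\dom(T_G)$ and
\begin{equation}\label{comm}
T_G(\eta u)=\eta T_Gu-2\nabla\eta\cdot\nabla u-u\Delta\eta.
\end{equation}
If $\eta=0$ near $\ov{B_r}$, then in the same way $\eta u\in\dom(T_{G\cap E_r})$, with the same formula.

\emph{Energy estimate.} For $u\in V$ with bounded support, Young's inequality and (I.ii) give
\begin{multline}\label{coer}
\re\big(\langle\nabla u,\nabla((1+\I\Phi)u)\rangle+w(u,(1+\I\Phi)u)\big)\\
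\ge(1-\beta-\beta')\|\nabla u\|^2-\int_G\Big(\frac{|\nabla\Phi|^2}{4\beta}+\gamma'\Big)|u|^2.
\end{multline}
If also $u\in\dom(T_G)$, test \eqref{def} with $\theta_M(1+\I\Phi)u$, where $h=|u|$, and take real parts. The potential term is $\int(\re Q+\Phi\im Q)\theta_M|u|^2$, and its coefficient is bounded from below. Letting $M\to\infty$, by \eqref{cut} and monotone convergence, we obtain \eqref{energy} with $\mu_0=\gamma+\gamma'+1$ and $A=\|1+\I\Phi\|_\infty/(1-\beta-\beta')$. For general $u$, apply this to $\eta(\cdot/j)u$, with $\eta\in C_0^\infty(\R^d)$ equal to $1$ near $0$, and use \eqref{comm} and Fatou's lemma.

\emph{Surjectivity of $T_G+\mu$.} Let $f\in L^2(G)$ and let $V^k$ consist of the functions in $V$ that vanish outside $B_k$. Put $Q_k=Q$ where $|Q|\le k$ and $Q_k=|\nabla\Phi|^2/(4\beta)$ elsewhere. Then $Q_k$ satisfies (I.i) and $Q_k\to Q$ in $L^1$ on bounded sets. Write $\mathfrak a(u,v)=\langle\nabla u,\nabla v\rangle+w(u,v)+\mu\langle u,v\rangle$. Multiplication by $1+\I\Phi$ is an automorphism of $V^k$. So \eqref{coer} and the Lax--Milgram theorem yield $u_k\in V^k$ with $\|u_k\|_{H^1}\le C\|f\|$ and
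\[
\mathfrak a(u_k,v)+\int Q_ku_k\ov v=\langle f,v\rangle,\qquad v\in V^k.
\]
A subsequence converges to some $u$, weakly in $V$ and almost everywhere. Let $v\in V$ be bounded, with bounded support and $Qu\ov v\in L^1$. Since $|\{|u_k|>M\}|\le CM^{-2}$, we have $\theta(|u_k|/M)v\to v$ in $H^1$ as $M\to\infty$, uniformly in $k$. Testing with these functions gives, for large $k$,
\[
\Big|\mathfrak a(u_k,v)+\int Q_ku_k\,\theta(|u_k|/M)\,\ov v-\langle f,v\rangle\Big|\le\eps_M,
\]
where $\eps_M\to0$ does not depend on $k$. Let $k\to\infty$, using $|u_k|\theta(|u_k|/M)\le2M$, and then $M\to\infty$. This shows $(T_G+\mu)u=f$. By \eqref{energy}, $T_G+\mu$ has a bounded inverse, so $T_G$ is closed.

\emph{Adjoint.} The data $\ov Q,w^*,-\Phi$ satisfy Assumption \ref{ass.Q} with the same $m$ and define an operator $\widetilde T_G$. For $u\in\dom(T_G)$ and $v\in\dom(\widetilde T_G)$, test the two equations with $\theta_Mv$ and $\theta_Mu$, where $h=|u|+|v|$. The potential terms cancel, and \eqref{cut} gives $\langle T_Gu,v\rangle=\langle u,\widetilde T_Gv\rangle$. So the adjoint of $(T_G+\mu)^{-1}$ is the injective operator $(\widetilde T_G+\mu)^{-1}$, which proves the remaining claims.
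\end{proof}

The operators of \cite{BST,SS} are restrictions of ours with $-\mu$ in the resolvent set for large $\mu$, so they coincide with ours. From now on we fix $\mu\ge\mu_0$ and write
\[
R_G=(T_G+\mu)^{-1}\one_G,\qquad R=R_\Omega,\qquad\tau(r)=\|R_{E_r}\|,
\]
with $R_\emptyset=0$. By \eqref{energy}, $\|R_Gf\|_{H^1}\le A\|f\|$.

\subsection{Domain monotonicity}

\begin{theorem}\label{thm.mono}
Let Assumption \ref{ass.Q} be satisfied. There is $C_0$ such that, for all open $G'\subset G\subset\Omega$,
\begin{equation}\label{key}
\|u\|^2\le C_0\,\|(T_{G'}+\mu)u\|\,\|R_G\ov u\|,\qquad u\in\dom(T_{G'}).
\end{equation}
Consequently, $\|R_{G'}\|\le C_0\|R_G\one_{G'}\|$ and $\nu_k(R_{G'})\le C_0\nu_k(R_G)$ for all $k$. If $\re Q\ge0$ and $w=0$, this holds for every $\mu>0$ with $C_0=9$.
\end{theorem}

The proof uses the following form of Green's formula.

\begin{lemma}\label{lem.green}
Let $G_1,G_2\subset\Omega$ be open, $f=(T_{G_1}+\mu)u$ and $g=(T_{G_2}+\mu)v$. Let $\chi\in H^1_{\rm loc}(\R^d)$ be bounded, with $\chi u\in H^1_0(G_2)$ and $\chi v\in H^1_0(G_1)$. Then
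\begin{equation}\label{green}
\int\chi\,(gu-fv)=\int\nabla\chi\cdot(u\nabla v-v\nabla u)+w(v,\ov{\chi u})-w(u,\ov{\chi v}).
\end{equation}
\end{lemma}

\begin{proof}
Take $h=|u|+|v|$. Test the equation for $v$ with $\theta_M\ov{\chi u}$ and the equation for $u$ with $\theta_M\ov{\chi v}$. Both contain the term $\int(Q+\mu)\theta_M\chi uv$. Subtract and use \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mono}]
Let $u\ne0$, $f=(T_{G'}+\mu)u$ and $v=R_G\ov u$. For $K,\eps>0$ put
\[
a=|u|,\quad b=(K^2|v|^2+\eps)^{1/2},\quad\chi=\frac{a^2}{a^2+b^2},\quad\mathcal E=|\nabla u|^2+K^2|\nabla v|^2.
\]
We have $\nabla\chi=2ab\,(b\nabla a-a\nabla b)/(a^2+b^2)^2$ and $|\nabla a|^2+|\nabla b|^2\le\mathcal E$. Therefore
\[
|\nabla\chi|^2\le\frac{\mathcal E}{a^2+b^2},\qquad K^2|u\nabla v-v\nabla u|^2\le(a^2+b^2)\,\mathcal E,\qquad|\chi v|\le\frac{|u|}{2K}.
\]
It follows that $|\nabla(\chi u)|$ and $K|\nabla(\chi v)|$ are at most $2\mathcal E^{1/2}$. Since $\chi u$ and $\chi v$ are dominated by a multiple of $|u|$, both lie in $H^1_0(G')$. Now \eqref{green} with $g=\ov u$ gives
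\[
\int\chi|u|^2\le\frac{\|f\|\|u\|}{2K}+\frac{\|\nabla u\|^2}K+K\|\nabla v\|^2+C_w\Big(\frac{\|u\|_{H^1}^2}K+K\|v\|_{H^1}^2\Big),
\]
where $C_w$ depends only on $w$ and is $0$ if $w=0$. As $\eps\to0$, $(1-\chi)|u|^2$ tends to a function bounded by $K|u||v|/2$. By \eqref{energy}, $\|u\|_{H^1}^2\le A\|f\|\|u\|$ and $\|v\|_{H^1}^2\le A\|u\|\|v\|$. Altogether,
\[
\|u\|\le\big(\tfrac12+A(1+C_w)\big)\big(K^{-1}\|f\|+K\|v\|\big).
\]
The choice $K^2=\|f\|/\|v\|$ proves \eqref{key} with $C_0=(1+2A(1+C_w))^2$. If $\re Q\ge0$ and $w=0$, the proof of Proposition \ref{prop.T} with $\Phi=0$ works for all $\mu>0$ and gives $\|\nabla u\|^2\le\|(T_G+\mu)u\|\|u\|$. So the argument applies with $A=1$, and $C_0=9$.

The norm bound follows from \eqref{key} because $\ov u=\one_{G'}\ov u$. Finally, suppose that $\|R_{G'}f\|\ge s\|f\|$ on a $k$-dimensional space $X$, with $s>0$. Then \eqref{key} gives $\|R_G\ov u\|\ge s\|u\|/C_0$ for all $u$ in the $k$-dimensional space $R_{G'}X$.
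\end{proof}

\subsection{The capacitary radius}
For an open ball $B$ let $2B$ be the concentric ball of twice the radius. For compact $F\subset\ov B$ let $\capa F$ be the infimum of $\|\nabla p\|^2$ over Lipschitz functions $p$ with compact support in $2B$ and $p\ge1$ near $F$. Fix any $\kappa\in(0,1)$.

\begin{definition}
A ball $B$ of radius $\ell\le1$ is \emph{transparent} for an open set $G\subset\Omega$ if there is a compact $F$ with $\ov B\setminus G\subset F\subset\ov B$ and $\capa F\le\kappa\capa\ov B$ such that
\begin{equation}\label{transp}
\Big|\int Q\varphi\Big|\le\ell^{d-2}\|\varphi\|_\infty+\ell^{d/2-1}\|\nabla\varphi\|,\qquad\varphi\in C_0^\infty(B\setminus F).
\end{equation}
The \emph{capacitary radius} $\ell(G)$ is the supremum of the radii of such balls, and $\ell(\emptyset)=0$.
\end{definition}

\begin{theorem}\label{thm.cap}
Let Assumption \ref{ass.Q} be satisfied. There are $c,C>0$ such that
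\[
c\,\ell(G)^2\le\|R_G\|\le C\,\ell(G)^2\qquad\text{for all open }G\subset\Omega\setminus B_{r_0}.
\]
\end{theorem}

The form $w$ plays no role on such sets. \emph{Rescaling} a ball of radius $\ell$ to radius $1$ multiplies $Q$, $\mu$ and $T_G$ by $\ell^2$ and $R_G$ by $\ell^{-2}$. It preserves transparency and the inequality
\begin{equation}\label{grad}
\|\nabla u\|^2\le A\|(T_G+\mu)u\|\|u\|.
\end{equation}

\begin{lemma}\label{lem.const}
There are $\eps_0,C>0$ with the following property. For every non-empty open $G\subset\Omega\setminus B_{r_0}$ and $0<\eps\le\eps_0$ there are a ball $B$ of radius $\ell=(\eps\|R_G\|)^{1/2}\le1$ and $u\in\dom(T_G)$ such that, after rescaling $B$,
\[
\|u-1\|_{H^1(2B)}^2\le C\eps,\qquad\|T_Gu\|_{L^2(2B)}\le C\eps,\qquad\mu\le C\eps.
\]
\end{lemma}

\begin{proof}
Since $\|R_G\|\le A$, we have $\ell^2\le A\eps$. After rescaling, $\mu\le C\eps$ and $\|R_G\|=1/\eps$. Choose $u\ne0$ with $\|(T_G+\mu)u\|\le2\eps\|u\|$. By \eqref{grad},
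\[
\int\big(|\nabla u|^2+\eps^{-1}|T_Gu|^2\big)<C\eps\int|u|^2.
\]
Averaging over all balls of radius $2$, we find one, $2B$, on which the same strict inequality holds. By Poincar\'e's inequality, the distance in $L^2(2B)$ from $u$ to its mean is at most $C\sqrt\eps\,\|u\|_{L^2(2B)}$. For small $\eps$ the modulus of the mean is thus comparable to $\|u\|_{L^2(2B)}$, and we divide $u$ by its mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cap}]
\emph{Upper bound.} We show that the ball of Lemma \ref{lem.const} is transparent if $\eps$ is small, independently of $G$. We work after rescaling. Choose $\tilde u\in C_0^\infty(G)$ so close to $u$ in $H^1$ that
\[
\|\tilde u-1\|^2_{H^1(2B)}\le2C\eps,\qquad\int_{B\cap G\cap\{|u-\tilde u|>1/4\}}|Q|\le\frac12.
\]
The compact set $F=\{x\in\ov B:|\tilde u(x)|\le1/2\}$ contains $\ov B\setminus G$. Using $p=3\xi|\tilde u-1|$, with a fixed $\xi\in C_0^\infty(2B)$ equal to $1$ near $\ov B$, we get $\capa F\le C\eps$.

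The function $j(z)=\ov z/\max\{|z|^2,1/16\}$ is bounded and Lipschitz. Moreover, $0\le zj(z)\le1$, with $zj(z)=1$ for $|z|\ge1/4$. Let $\varphi\in C_0^\infty(B\setminus F)$. Testing \eqref{def} with $\ov{\varphi j(u)}$ gives
\[
\Big|\int Q\varphi\,uj(u)\Big|\le C\|\varphi\|_\infty\big(\|T_Gu\|_{L^2(B)}+\|\nabla u\|^2_{L^2(B)}\big)+C\|\nabla u\|_{L^2(B)}\|\nabla\varphi\|.
\]
On the support of $\varphi$, $uj(u)\ne1$ implies $|u-\tilde u|>1/4$. Hence
\[
\Big|\int Q\varphi\Big|\le(\tfrac12+C\eps)\|\varphi\|_\infty+C\sqrt\eps\,\|\nabla\varphi\|,
\]
and $B$ is transparent for small $\eps$.

\emph{Lower bound.} Let $B$ be transparent and rescale it. We have to show that $\eps:=\|R_G\|\ge c$, and we may assume $\eps\le1$. Choose $0\le p\le1$ admissible for $\capa F$ with $\|\nabla p\|^2\le\frac{1+\kappa}2\capa\ov B$. Then $\|1-p\|_{L^2(B)}\ge c_1$, where $c_1>0$ depends only on $d$ and $\kappa$. Otherwise a weak limit of such functions would lie in $H^1_0(2B)$, equal $1$ on $B$, and have energy less than $\capa\ov B$, which is impossible. Multiplying $1-p$ by a fixed cut-off function, we obtain a Lipschitz function $\psi$ with compact support in $B\setminus F$ and
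\begin{equation}\label{psi}
0\le\psi\le1,\qquad\|\nabla\psi\|\le C,\qquad\|\psi\|\ge c_1/2.
\end{equation}
Put $v=R_G\psi$. Then $\|v\|\le C\eps$ and, by \eqref{grad}, $\|\nabla v\|\le C\sqrt\eps$. The function $z=\psi\,\theta(|v|/\sqrt\eps)$ satisfies
\[
\|\nabla z\|\le C,\qquad\|vz\|_\infty+\|\nabla(vz)\|\le C\sqrt\eps,\qquad\int\psi z\ge\|\psi\|^2-C\eps.
\]
By mollification, \eqref{transp} holds for $\varphi=vz$. Testing the equation for $v$ with $z$ therefore gives
\[
\frac{c_1^2}4-C\eps\le\int\psi z=\int\nabla v\cdot\nabla z+\int(Q+\mu)vz\le C\sqrt\eps.
\]
Thus $\eps\ge c$.
\end{proof}

\section{Approximating operators in $\Omega_n\subset\Omega$}\label{sec.Tn}

We impose a Dirichlet condition on one part $\Gamma_n^{\rm D}$ of $\partial\Omega_n$ and a Robin condition $\partial_\nu u+a_nu=0$ on the rest, $\Gamma_n^{\rm R}$. Let $V_n$ be the closure in $H^1(\Omega_n)$ of the functions that vanish near $\Gamma_n^{\rm D}$.

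\begin{ass}\label{ass.n}
The sets $\Omega_n\subset\Omega$ are bounded and open, $\Gamma_n^{\rm D}$ is closed, and:
\begin{enumerate}[label=(II.\roman*)]
\item \emph{exhaustion}: $\Omega\cap B_{r_n+1}\subset\Omega_n$ and $\Gamma_n^{\rm R}\cap B_{r_n+1}=\emptyset$, where $r_0<r_n\to\infty$.
\end{enumerate}
If Robin parts are present, the corresponding sets $\Omega_n$ are Lipschitz and:
\begin{enumerate}[label=(II.\roman*),start=2]
\item \emph{Robin coefficients}: $a_n\in L^\infty(\Gamma_n^{\rm R})$, and for each $\eps>0$ there is $C_\eps$ such that $\int_{\Gamma_n^{\rm R}}|a_n||u|^2\le\eps\|\nabla u\|^2+C_\eps\|u\|^2$ for all $n$ and all $u\in V_n$;
\item \emph{boundary layer}: $\lim_{\delta\to0}\limsup_{n\to\infty}\omega_n(\delta)=0$, where
\[
\omega_n(\delta)=\sup\Big\{\|\one_{\{\dist(\cdot,\Gamma_n^{\rm R})<\delta\}}u\|:u\in V_n,\ \|u\|_{H^1}^2+\int m|u|^2\le1\Big\}.
\]
\end{enumerate}
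\end{ass}

For \emph{Dirichlet truncations}, that is $\Gamma_n^{\rm R}=\emptyset$, only (II.i) is required and $\omega_n=0$. Condition (II.iii) is automatic if $m(x)\to\infty$. So, in the situations of Remark \ref{rem.BST}, \cite[Assumption~III]{BST} implies Assumption \ref{ass.n}. For expanding balls or cubes in $\R^d$ we have $\omega_n(\delta)\le C\sqrt\delta$, and (II.iii) holds for every $Q$.

We define $T_n$ by \eqref{def} with $G=\Omega_n$ and $V=V_n$, adding $\int_{\Gamma_n^{\rm R}}a_nu\ov v$ to $w(u,v)$. For Dirichlet truncations, $T_n=T_{\Omega_n}$.

\begin{prop}\label{prop.Tn}
Let Assumptions \ref{ass.Q} and \ref{ass.n} be satisfied. Then the conclusions of Proposition \ref{prop.T} hold for $T_n$, with $\mu_0$ and $A$ independent of $n$, and $T_n$ has compact resolvent. In $T_n^*$, the coefficient $a_n$ is replaced by $\ov{a_n}$.
\end{prop}

\begin{proof}
The space $V_n$ is a closed ideal of $H^1(\Omega_n)$. By (II.ii) and the boundedness of $\Phi$, the boundary term changes \eqref{coer} only by an arbitrarily small increase of $\beta'$ and an increase of $\gamma'$, both independent of $n$. Hence the proof of Proposition \ref{prop.T} applies; \eqref{comm} is not needed, since $\Omega_n$ is bounded. The embedding $V_n\hookrightarrow L^2(\Omega_n)$ is compact by Rellich's theorem.
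\end{proof}

We take $\mu$ large enough for both propositions and put $R_n=(T_n+\mu)^{-1}\one_{\Omega_n}$.

\section{Convergence of $T_n$ to $T$}\label{sec.conv}

\begin{theorem}\label{thm.main}
Let Assumptions \ref{ass.Q} and \ref{ass.n} be satisfied. The following are equivalent:
\begin{enumerate}[\upshape (a)]
\item $T$ has compact resolvent;
\item $\ell(E_r)\to0$ as $r\to\infty$;
\item for some, and then for every, $\lambda\in\varrho(T)$, we have $\lambda\in\varrho(T_n)$ for large $n$ and
\[
D_n(\lambda):=(T_n-\lambda)^{-1}\one_{\Omega_n}-(T-\lambda)^{-1}\to0\quad\text{in norm}.
\]
\end{enumerate}
Suppose that these conditions hold and that $T_n$ are Dirichlet truncations with $\Omega_n\subset B_{s_n}$, $s_n\ge r_0$. Then, for $\lambda\in\varrho(T)$ and large $n$,
\begin{equation}\label{rate}
c_\lambda\,\ell(E_{s_n})^2\le\|D_n(\lambda)\|\le C_\lambda\,\ell(E_{r_n})^2.
\end{equation}
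If, moreover, $R$ belongs to the Schatten class $\mathcal S_p$, $0<p<\infty$, then $D_n(\lambda)\to0$ in $\mathcal S_p$.
\end{theorem}

Under the hypotheses of \cite{SS}, Schatten convergence was known in $\mathcal S_q$ for $q>p$.

\begin{rem}\label{rem.bdd}
Statement (c) persists if a bounded operator $K$ is added to $T$ and its compression to $T_n$. Indeed, for large $\mu$, \eqref{energy} gives $\|R_nK\|,\|RK\|\le1/2$, and the new resolvents are $(I+R_nK)^{-1}R_n$ and $(I+RK)^{-1}R$. Note also that $m(x)\to\infty$ implies $\tau(r)\to0$ by \eqref{energy}, hence (b) by Theorem \ref{thm.cap}. With Remark \ref{rem.BST}, this recovers \cite[Thm.~4.1]{BST} and removes the restriction $b_U<1$.
\end{rem}

The proof rests on two lemmas. Let $\zeta_n\in C_0^\infty(B_{r_n+1})$ take values in $[0,1]$, equal $1$ on $B_{r_n+1/2}$, and have uniformly bounded first and second derivatives. Put $\Pi_n=\one_{E_{r_n+1/2}}$.

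\begin{lemma}\label{lem.id}
For $f\in L^2(\Omega)$ and $u=Rf$,
\begin{equation}\label{id}
(R-R_n)f=(1-\zeta_n)u-R_ng,\qquad g=(1-\zeta_n)f+2\nabla\zeta_n\cdot\nabla u+u\Delta\zeta_n.
\end{equation}
\end{lemma}

\begin{proof}
By (II.i), $\zeta_nu$ and $u\nabla\zeta_n$ lie in $H^1_0(\Omega_n)$, and $\zeta_nv\in H^1_0(\Omega)$ for $v\in V_n$. Testing the equation for $u$ with $\zeta_nv$, as in \eqref{comm}, gives $\zeta_nu=R_n(f-g)$.
\end{proof}

\begin{lemma}\label{lem.tail}
There is $C$ such that, for all $n$ and $0<\delta\le1$,
\[
\|\Pi_nR\|\le C\tau(r_n),\qquad\|\Pi_nR_n^*\|\le C\big(\delta^{-2}\tau(r_n)+\omega_n(\delta)\big).
\]
\end{lemma}

\begin{proof}
Choose a smooth $\eta$ with values in $[0,1]$ that vanishes near $\ov{B_{r_n}}\cup\ov{\Gamma_n^{\rm R}}$, equals $1$ where $|x|\ge r_n+1/2$ and $\dist(x,\Gamma_n^{\rm R})\ge\delta$, and has first and second derivatives bounded by $C\delta^{-2}$. Let $u=R_n^*f$ and $G=\Omega_n\cap E_{r_n}$. Then $\eta u\in H^1_0(G)$, and the test functions $\eta v$ with $v\in H^1_0(G)$ do not see the Robin term. As in \eqref{comm}, $\eta u\in\dom(T_G^*)$ and
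\[
\|(T_G^*+\mu)\eta u\|\le\|f\|+C\delta^{-2}\|u\|_{H^1}\le C\delta^{-2}\|f\|.
\]
By Theorem \ref{thm.mono}, $\|R_G^*\|=\|R_G\|\le C_0\tau(r_n)$. Hence $\|\eta u\|\le C\delta^{-2}\tau(r_n)\|f\|$. By \eqref{energy}, the norm of $u$ in the layer $\dist(x,\Gamma_n^{\rm R})<\delta$ is at most $C\omega_n(\delta)\|f\|$. This proves the second estimate. The first is obtained in the same way, with $G=E_{r_n}$ and no layer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If (c) holds for one $\lambda$, then $(T-\lambda)^{-1}$ is a norm limit of compact operators, which is (a). If (a) holds, then $\|R\one_{E_r}\|\to0$. Theorem \ref{thm.mono} gives
\begin{equation}\label{lower}
\tau(r)\le C_0\|R\one_{E_r}\|,
\end{equation}
and (b) follows from Theorem \ref{thm.cap}.

Assume (b), so that $\tau(r)\to0$. In \eqref{id} we have $g=\Pi_ng$ and $\|g\|\le C\|f\|$. By Lemma \ref{lem.tail},
\begin{equation}\label{upper}
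\|R-R_n\|\le\|\Pi_nR\|+C\|\Pi_nR_n^*\|\le C\big(\delta^{-2}\tau(r_n)+\omega_n(\delta)\big).
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$, we get $R_n\to R$ in norm. For $\lambda\in\varrho(T)$ and $z=\lambda+\mu$, the operator $I-zR$ is invertible. Hence so is $I-zR_n$ for large $n$, with uniformly bounded inverse. Then $\lambda\in\varrho(T_n)$ and
\begin{equation}\label{transfer}
D_n(\lambda)=(I-zR_n)^{-1}(R_n-R)(I-zR)^{-1}.
\end{equation}
This proves (c) for every $\lambda\in\varrho(T)$.

By \eqref{transfer}, it suffices to prove the remaining claims for $R_n-R$. The upper bound in \eqref{rate} follows from \eqref{upper} with $\delta=1$ and Theorem \ref{thm.cap}. The lower bound follows from $(R-R_n)\one_{E_{s_n}}=R\one_{E_{s_n}}$, \eqref{lower} and Theorem \ref{thm.cap}. Finally, Theorem \ref{thm.mono} gives
\[
\nu_{2k-1}(R-R_n)\le\nu_k(R)+\nu_k(R_n)\le(1+C_0)\nu_k(R).
\]
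Since each singular value of $R-R_n$ tends to $0$, convergence in $\mathcal S_p$ follows by dominated convergence.
\end{proof}

\section{Convergence of spectra and pseudospectra}\label{sec.spec}

Compactness of the resolvent also decides the question of spectral exactness.

\begin{theorem}\label{thm.exact}
Let Assumption \ref{ass.Q} be satisfied.
\begin{enumerate}[\upshape i)]
\item If $T$ has compact resolvent, then every sequence $\{T_n\}_n$ satisfying Assumption \ref{ass.n} is spectrally exact. Algebraic multiplicities are preserved, the spectral projections converge in norm, and the closed $\eps$-pseudospectra converge in Attouch--Wets metric.
\item If $T$ does not have compact resolvent, then for every sufficiently large $t$ there is a sequence of Dirichlet truncations whose eigenvalues accumulate at a point of the circle $|\lambda+\mu|=t$. In particular, if $\sigma(T)$ is at most countable, some such sequence pollutes. For $\Omega=\R^d$, $d\ge2$ and $w=0$, the sets $\Omega_n$ can be chosen connected.
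\end{enumerate}
\end{theorem}

Outside the last case, the sets constructed for ii) need not be connected. We first prove two lemmas.

\begin{lemma}\label{lem.eig}
There are $\eps,c>0$, independent of $G$, such that the ball $B$ of Lemma \ref{lem.const} satisfies $\spr R_{G\cap B}\ge c\|R_G\|$.
\end{lemma}

\begin{proof}
Take any sets $G_j$ and any $\eps_j\to0$. Rescale and translate the corresponding balls to the unit ball $B$. Let $u_j$ be the functions of Lemma \ref{lem.const}, and let $K_j$ be the rescaled operators $R_{G_j\cap B}$. We claim that $K_j$ converges in norm to the inverse $K$ of the Dirichlet Laplacian on $B$.

By \eqref{grad} and Poincar\'e's inequality, the $K_j$ are uniformly bounded from $L^2(B)$ to $H^1_0(B)$. Let $g_j\rightharpoonup g$ in $L^2(B)$, and let $v$ be a weak limit point of $v_j=K_jg_j$ in $H^1_0(B)$. Apply \eqref{green} to $u_j$ and $v_j$ with $\chi=\varphi\in C_0^\infty(B)$. Since $u_j\to1$ in $H^1(B)$ and $(T_{G_j}+\mu)u_j\to0$ in $L^2(B)$, we obtain $\int\varphi g=\int\nabla\varphi\cdot\nabla v$. So $v=Kg$, and $(K_j-K)g_j\to0$ in $L^2(B)$ by Rellich's theorem. As this holds for every weakly convergent sequence $g_j$, the claim follows.

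The spectral radius is norm continuous on compact operators, so $\spr K_j\to\|K\|$. Hence, for all sufficiently small $\eps$ and all $G$, we have $\spr R_{G\cap B}\ge\frac12\|K\|\ell^2$ in the original variables, where $\ell^2=\eps\|R_G\|$.
\end{proof}

\begin{lemma}\label{lem.cont}
Let $G'\subset G\subset\Omega$ be open, and let $w=0$ or $G\cap B_{r_0}=\emptyset$. Suppose that $\zeta$ is a bounded Lipschitz function with $\zeta H^1_0(G)\subset H^1_0(G')$ and
\[
\|(1-\zeta)u\|+\|u\nabla\zeta\|\le\delta\|u\|_{H^1},\qquad u\in H^1_0(G).
\]
Then $\|R_G-R_{G'}\|\le C\delta$.
\end{lemma}

\begin{proof}
For $u=R_Gf$ and $v=R_{G'}g$, \eqref{green} with $\chi=\zeta$ gives $|\int(gu-fv)|\le C\delta\|f\|\|g\|$. By \eqref{green} on $G'$ with $\chi=1$, we have $\int fv=\int gR_{G'}f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
i) The proofs of \cite[Thms.~5.1, 5.5]{BST} derive these conclusions from compactness of the resolvent and generalized norm resolvent convergence alone. The latter is provided by Theorem \ref{thm.main}.

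ii) Since $\ell(E_r)$ is non-increasing, Theorems \ref{thm.main} and \ref{thm.cap} give $\inf_{r>r_0}\tau(r)>0$. Fix $r_0<r_n\to\infty$. By Lemma \ref{lem.eig}, there are $c_2>0$, points $x_n$ and radii $\ell_n$ such that the sets
\[
O_n(\ell)=\{x\in E_{r_n+1}:|x-x_n|<\ell\}
\]
satisfy $\spr R_{O_n(\ell_n)}\ge c_2$.

The map $\ell\mapsto R_{O_n(\ell)}$ is norm continuous. To see this, apply Lemma \ref{lem.cont} to $O_n(\ell-\eps)\subset O_n(\ell)$. With $y=\ell-|x-x_n|$, let $\zeta$ be $0$ for $y\le2\eps$, $1$ for $y\ge\sqrt\eps$, and affine in $\log y$ in between. Hardy's inequality $\|u/y\|\le2\|\nabla u\|$ in the ball gives $\delta\le C/|\log\eps|$, uniformly in $\ell$. Moreover, $\|R_{O_n(\ell)}\|\le C\ell^2$ by \eqref{grad} and Poincar\'e's inequality.

Let $t>1/c_2$. By the intermediate value theorem, $\spr R_{O_n}=1/t$ for some $O_n=O_n(\ell)$. So $T_{O_n}$ has an eigenvalue on the circle $|\lambda+\mu|=t$. The same is true of $T_{\Omega_n}$ for the disjoint union $\Omega_n=(\Omega\cap B_{r_n+1})\cup O_n$. These eigenvalues accumulate on the circle. If $\sigma(T)$ is at most countable, $t$ can be chosen so that the circle lies in $\varrho(T)$.

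Finally, let $\Omega=\R^d$, $d\ge2$ and $w=0$. Then $O_n$ is connected. Let $p$ be a point of $\ov{O_n}$ closest to the origin. The union $G'=B_{|p|}\cup O_n$ is disjoint, and $G=G'\cup\{|x-p|<\eps\}$ is connected. Put $y=|x-p|$ and $L=\log\log(1/y)$. Let $\zeta$ be $0$ for $y\le2\eps$, $1$ for $y\ge1/|\log\eps|$, and affine in $L$ in between. The Hardy inequality
\[
\int_{y<1/2}\frac{|u|^2}{y^2\log^2y}\le C\|u\|_{H^1}^2,
\]
valid for $d\ge2$, shows that Lemma \ref{lem.cont} applies with $\delta\to0$ as $\eps\to0$. For small $\eps$, $T_G$ thus has an eigenvalue within $1/n$ of the circle, and we take $\Omega_n=G$.
\end{proof}

The eigenvalue error bounds in \cite[Thm.~5.2]{BST} and \cite{SS} are linear in the tails of the generalized eigenfunctions. Following the scheme of Osborn \cite{Osb}, we obtain a quadratic bound.

\begin{theorem}\label{thm.rate}
Let Assumptions \ref{ass.Q} and \ref{ass.n} be satisfied and let $T$ have compact resolvent. Let $\lambda$ be an eigenvalue with algebraic eigenspace $\mathcal L$ of dimension $N$, and let $\lambda_{1;n},\dots,\lambda_{N;n}$ be the eigenvalues of $T_n$ converging to $\lambda$. Put
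\[
\Theta(r)=\max\{\|\one_{E_r}\phi\|:\phi\in\mathcal L,\ \|\phi\|=1\},
\]
and define $\mathcal L^*$, $\Theta^*$ in the same way for $T^*$ and $\ov\lambda$, so that $\Theta^*=\Theta$ if $w=0$. Then, for large $n$,
\[
\Big|\lambda-\frac1N\sum_{j=1}^N\lambda_{j;n}\Big|\le C\,\Theta(r_n)\,\Theta^*(r_n).
\]
The right-hand side is $O(e^{-ar_n})$ for every $a>0$.
\end{theorem}

\begin{proof}
Let $u\in\mathcal L$ and $r>r_0$; note that $(T+\mu)u\in\mathcal L$. Apply \eqref{energy} and \eqref{comm} to $\eta u$, where $\eta$ vanishes on $B_r$ and equals $1$ outside $B_{r+1/4}$. Absorbing the term containing $\eta|\nabla u|\,|u\nabla\eta|$, we get
\begin{equation}\label{cacc}
\|\one_{E_{r+1/4}}\nabla u\|\le C\Theta(r)\|u\|.
\end{equation}
Next let $\eta$ vanish near $\ov{B_{r+1/4}}$ and equal $1$ outside $B_{r+1}$. Then $\eta u\in\dom(T_{E_r})$, and \eqref{comm}, \eqref{cacc} yield $\Theta(r+1)\le C\tau(r)\Theta(r)$. The same holds for $\Theta^*$. Since $\tau(r)\to0$, the last claim follows.

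Write $\Theta=\Theta(r_n)$ and $\Theta^*=\Theta^*(r_n)$, and let $\phi\in\mathcal L$, $\phi^*\in\mathcal L^*$ be unit vectors. In \eqref{id} with $f=\phi$, we have $\|g\|\le C\Theta$ by \eqref{cacc}. Hence $\|(R-R_n)\phi\|\le C\Theta$ and, likewise, $\|(R^*-R_n^*)\phi^*\|\le C\Theta^*$. Since $g$ vanishes in $B_{r_n}$,
\[
\langle(R-R_n)\phi,\phi^*\rangle=\langle(1-\zeta_n)R\phi,\phi^*\rangle-\langle g,R^*\phi^*\rangle+\langle g,(R^*-R_n^*)\phi^*\rangle=O(\Theta\Theta^*).
\]
Let $P$ and $P_n$ be the Riesz projections of $R$ and $R_n$ for a small circle around $(\lambda+\mu)^{-1}$. The contour integral and the second resolvent identity give $\|(P_n-P)P\|\le C\Theta$. Therefore
\[
P(R_n-R)P_nP=P(R_n-R)P+P(R_n-R)(P_n-P)P=O(\Theta\Theta^*).
\]
The maps $J_n=PP_n|_{\mathcal L}$ tend to the identity. On $\mathcal L$, the operator $J_n^{-1}PR_nP_n$ is similar to $R_n|_{\operatorname{ran}P_n}$, and $J_n^{-1}PRP_n$ is similar to $R|_{\mathcal L}$. Both converge to the invertible operator $R|_{\mathcal L}$, and they differ by $O(\Theta\Theta^*)$. So do the traces of their inverses, which are $\sum_j(\lambda_{j;n}+\mu)$ and $N(\lambda+\mu)$.
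\end{proof}

\section{Examples}\label{sec.ex}

In this section $\Omega=\R^d$, $w=0$, and $T_n$ is the Dirichlet truncation to $B_{s_n}$. Thus \eqref{rate} holds with $r_n=s_n-1$.

\subsection{Oscillating potentials in $\R$}
For $d=1$ and $\kappa<1/2$, only $F=\emptyset$ has small enough capacity. Let $S$ be a primitive of $Q$ and put $\operatorname{osc}B=\min_c\int_B|S-c|^2$. The supremum of $|\int Q\varphi|/\|\varphi'\|$ over $C_0^\infty(B)$ is $(\operatorname{osc}B)^{1/2}$, and $\|\varphi\|_\infty\le\ell^{1/2}\|\varphi'\|$. So an interval with $\ov B\subset G$ is transparent if $\ell\operatorname{osc}B\le1$, and only if $\ell\operatorname{osc}B\le4$. Under Assumption \ref{ass.Q}, the conditions of Theorem \ref{thm.main} are therefore equivalent to
\[
\operatorname{osc}\,(x,x+\ell)\to\infty\quad\text{as }|x|\to\infty,\quad\text{for every }\ell>0.
\]

Let $Q(x)=\I|x|^a\operatorname{sgn}\sin|x|^b$ with $a>0$, $b>1$. Near a large $x$, $S$ is a sawtooth with slopes of size $|x|^a$ and teeth of width comparable to $|x|^{1-b}$. Hence
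\[
\operatorname{osc}B\asymp\ell\,|x|^{2a}\min\{\ell,|x|^{1-b}\}^2.
\]
The truncations converge in norm resolvent sense if and only if $a>b-1$, and then
\[
\|D_n(\lambda)\|\asymp s_n^{-\min\{a,\,2(a+1-b)\}}.
\]
In particular, $|Q(x)|\to\infty$ is not sufficient, in agreement with an example in \cite{T1}.

\subsection{Polynomial potentials in $\R^d$}
Let $Q$ be a polynomial satisfying Assumption \ref{ass.Q}, for instance any polynomial with $\re Q\ge0$. Put
\[
M(x)=1+\sum_\alpha|\partial^\alpha Q(x)|^{2/(|\alpha|+2)}.
\]
After rescaling a ball $B$ with centre $x$ and radius $\ell$, the norm $\|Q\|_{L^\infty(B)}$ is comparable to $\sum_\alpha\ell^{|\alpha|+2}|\partial^\alpha Q(x)|$. If this norm is small and $\ov B\subset G$, then $B$ is transparent with $F=\emptyset$.

Conversely, let $B$ be transparent and insert $\varphi=\ov Q\psi^2$ in \eqref{transp}, with $\psi$ from \eqref{psi}. This gives $\int|Q|^2\psi^2\le C\|Q\|_{L^\infty(B)}$. As $\psi\ge c$ on a set of measure at least $c$, the Remez inequality bounds the left side from below by $c\|Q\|^2_{L^\infty(B)}$. So $\|Q\|_{L^\infty(B)}\le C$. Altogether,
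\[
c\sup_{|x|>r+1}M(x)^{-1}\le\ell(E_r)^2\le C\sup_{|x|>r-1}M(x)^{-1}.
\]
The truncations thus converge if and only if $M(x)\to\infty$. Compactness criteria of this form are known, see \cite{HN}; the point here is the convergence and its rate. We get $\|D_n(\lambda)\|\asymp s_n^{-2/3}$ for $Q=\I x_1x_2$ and $\|D_n(\lambda)\|\asymp s_n^{-3}$ for $Q=\I x^3$. For $Q=\I x_1$ in $\R^2$, the spectrum is empty but $M$ does not tend to infinity. By Theorem \ref{thm.exact}, some connected truncations of this operator pollute.

\subsection{Pollution without Assumption \ref{ass.Q}}
The next result shows that Assumption \ref{ass.Q} cannot be replaced by a condition on the sizes of $\re Q$ and $\im Q$ that allows $\re Q$ to be unbounded from below. In particular, the gradient bound in \eqref{BST} cannot be traded for compactness of the resolvent when $U$ is unbounded.

\begin{prop}\label{prop.counter}
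Let $q_1,q_2:[0,\infty)\to(0,\infty)$ be non-decreasing and unbounded. There is $Q\in L^\infty_{\rm loc}(\R)$ with
\[
\re Q(x)\ge-q_1(|x|),\qquad|\im Q(x)|\ge q_2(|x|)
\]
such that the closure $T$ of $-{\rm d}^2/{\rm d}x^2+Q$ on $C_0^\infty(\R)$ has compact resolvent, and the Dirichlet truncations to some intervals $(-s_n,s_n)$, $s_n\to\infty$, pollute.
\end{prop}

\begin{proof}
\emph{The real part.} For $k\ge6$ choose $x_k\ge k+1$ with $x_{k+1}\ge x_k+3$ and $q_1(x_k-1)\ge2k^2$. Put $q(x)=k^4(x-x_k)^2-2k^2$ for $|x-x_k|\le1$ and $q(x)=x^2$ elsewhere. Since $q\ge-2x^2$, the operator $H=-{\rm d}^2/{\rm d}x^2+q$ is essentially selfadjoint on $C_0^\infty(\R)$ by the Faris--Lavine theorem \cite[Thm.~X.38]{RS}.

We claim that $H$ has compact resolvent. Let $u\in C_0^\infty(\R)$ with $\|Hu\|+\|u\|\le1$. Let $\xi$ have bounded derivative, vanish where $|x-x_k|\le1/4$ for some $k$, and equal $1$ where $|x-x_k|\ge1/2$ for all $k$. On the support of $\xi$, $q$ is non-negative and tends to infinity, and
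\[
\|(\xi u)'\|^2+\int q|\xi u|^2=\re\langle Hu,\xi^2u\rangle+\|\xi'u\|^2\le C.
\]
Let $\eta_k$ be translates of a cut-off function, supported in $|x-x_k|<1$ and equal to $1$ for $|x-x_k|\le1/2$. The harmonic oscillator with potential $k^4(x-x_k)^2-2k^2$ has the eigenvalues $(2j-1)k^2$, $j\ge0$. Hence $\sum_kk^4\|\eta_ku\|^2\le\sum_k\|H\eta_ku\|^2\le C$. So the functions $u$ have uniformly small tails. They are also locally bounded in $H^2$, which proves the claim.

Let $H_s$ be the Dirichlet truncation of $H$ to $(-s,s)$. The cut-off ground states of the wells have disjoint supports and Rayleigh quotients tending to $-\infty$. So, for each $j$, the $j$-th eigenvalue of $H_s$ tends to $-\infty$ as $s\to\infty$; it is also continuous in $s$. Fix $\lambda_0\in\R$ and $\delta>0$ with $\dist(\lambda_0,\sigma(H))>4\delta$. Then $\lambda_0\in\sigma(H_{s_n})$ for some $s_n\to\infty$, $s_n\ge1$.

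At most two eigenvalues of $H_s$ lie within $4\delta$ of $\lambda_0$. Otherwise a combination $u\ne0$ of the eigenfunctions would satisfy $u'(\pm s)=0$, so that $u\in\dom(H)$ and $\|(H-\lambda_0)u\|\le4\delta\|u\|$. Therefore one of the circles with centre $\lambda_0$ and radius $\delta$ or $3\delta$ has distance at least $\delta$ from $\sigma(H_{s_n})$.

\emph{The imaginary part.} Choose a real $\vartheta\in W^{2,\infty}_{\rm loc}(\R)$ whose derivative is a sawtooth with
\[
|\vartheta''(x)|\ge q_2(|x|),\qquad|\vartheta'(x)|\le\eps\Big(1+\sup_{|y-x|\le2}|q(y)|\Big)^{-1},
\]
and put $Q=q+\I\vartheta''$. Conjugation by $e^{\I\vartheta}$ transforms $-{\rm d}^2/{\rm d}x^2+Q$ into $H+K$, where $K=-2\I\vartheta'\,{\rm d}/{\rm d}x+\vartheta'^2$, and it preserves Dirichlet conditions. On intervals $J$ of length between $1$ and $2$ we have $\|v'\|_{L^2(J)}\le C(\|v''\|_{L^2(J)}+\|v\|_{L^2(J)})$. Summing over such intervals gives
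\[
\|Kv\|\le C\eps(\|H_sv\|+\|v\|),\qquad v\in\dom(H_s),\quad s\ge1,
\]
and the same bound for $H$.

For small $\eps$, a Neumann series now shows that $H+K$ has compact resolvent and no spectrum in the disc $|\lambda-\lambda_0|\le3\delta$. The operator $H+K$ is unitarily equivalent to $T$, since compactly supported $H^2$ functions form a core. The circles chosen above stay in $\varrho(H_{s_n}+tK)$ for $0\le t\le1$, so the rank of the Riesz projection does not depend on $t$. Hence every $H_{s_n}+K$ has an eigenvalue in the disc, and these eigenvalues accumulate in $\varrho(T)$.
\end{proof}

\end{document}
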